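\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Sp}{\mathrm{Sp}_\chi}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Levy}{\operatorname{Levy}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}

\begin{document}

\title{Gaps in the character spectrum of $\beta(\bbN)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

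\begin{abstract}
We give a short proof of Shelah's theorem that the set of characters of
ultrafilters on $\bbN$ can have many prescribed gaps. A c.c.c.\ forcing
suffices, and no arithmetical assumption is made on the cardinals which
are to be characters.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Which cardinals are characters of non-principal ultrafilters on $\bbN$?
The set $\Sp$ of these cardinals always contains $2^{\aleph_0}$, by a
theorem of Posp\'{\i}\v{s}il. Brendle and Shelah \cite{BnSh} showed that
it can be large, and asked whether it can have a gap among the regular
cardinals. Shelah produced a gap in \cite{Sh846} and many gaps in
\cite{Sh915}.

The main theorem of the latter paper \cite[2.17]{Sh915} starts with
disjoint sets $\Theta_1,\Theta_2$ of regular uncountable cardinals below
a suitable $\lambda$, where $\theta^{<\theta}=\theta$ for
$\theta\in\Theta_1$ and the members of $\Theta_2$ are measurable. It
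gives a forcing extension in which
\begin{enumerate}
\item[$(a)$] cardinals and cofinalities are unchanged,
\item[$(b)$] $2^{\aleph_0}=\lambda$,
\item[$(c)$] $\Theta_1\subseteq\Sp$ and $\Theta_2\cap\Sp=\emptyset$.
\end{enumerate}
The forcing there has two factors: a c.c.c.\ forcing of cardinality
$\lambda$ and an Easton product of trees. In Conclusion \ref{main} we get
$(a)$--$(c)$, for the same $\lambda$ and $\Theta_2$, from a c.c.c.\
forcing of cardinality $\lambda$ alone, and without assuming
$\theta^{<\theta}=\theta$. In \S3 we deduce Shelah's companion theorem
\cite[3.1]{Sh915}, which prescribes $\Sp\cap\aleph_\omega$.

Here is the idea. We add Cohen reals indexed by a linear order $X$, and
then iterate Laver forcing $\kappa$ times along an increasing sequence of
filters $F_i$. Each point of $X$ of cofinality $\theta\ge\kappa$ yields
an ultrafilter of character $\theta$. To remove a measurable cardinal
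$\mu$ from $\Sp$ we repeatedly replace the iteration by its ultrapower by
a measure on $\mu$. This does not disturb points of cofinality other than
$\mu$.

The hard part of \cite{Sh915} is to pass the limit stages of this
process. What makes it easy here is Definition \ref{system}: each $F_i$
is computed by an explicit formula from a list of \emph{ultrafilters},
and any choice of these ultrafilters works. So at a limit stage we take
unions and extend them to ultrafilters. This replaces the trees, the
filter systems and their derived ideals, the iterations of length
$\lambda^+$, the club guessing and the amalgamated forcing notions of
\cite{Sh915}.

The outer scheme, a chain of Laver iterations obtained by ultrapowers, is
Shelah's \cite[\S4]{Sh700}; see also Brendle's exposition \cite{Br}. Also
due to Shelah are the rank argument of Claim \ref{laver} (compare
\cite[1.8, 1.9]{Sh915}), the use of an ultrapower to omit a character
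\cite{Sh846}, and the use of Levy collapses to reach the $\aleph_n$'s
\cite[\S3]{Sh915}. We prove all of these in the form needed, and assume
only textbook facts on forcing and ultrapowers \cite{Cu,Je}. Generating a
filter by a tower of generic pseudo-intersections is Kunen's method. Our
$F_0$ comes from convergent sequences of uncountable length in
$\beta(\bbN)$; such sequences go back to Balcar, Simon and
Vojt\'a\v{s} \cite{BSV}. For a different way of forcing an ultrafilter
with a base of a prescribed shape, such as $\kappa\times\theta$, see
\cite{BCGHP}.

We identify $\bbN$ with $\omega$ and call its subsets reals.

\begin{definition}
1) A \emph{base} of an ultrafilter $U$ is a subfamily of $U$ such that
each member of $U$ includes a set from the subfamily. The
\emph{character} $\chi(U)$ is the least cardinality of a base.

\noindent
2) $\Sp$ is the set of characters of non-principal ultrafilters on
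$\omega$.

\noindent
3) $A$ \emph{splits} $B$ if $A\cap B\ne\emptyset$ and $B\not\subseteq A$.
Thus no real splits all members of a base of an ultrafilter on $\omega$.
\end{definition}

\section{Preliminaries}

We describe the iterations and find the characters which they put into
$\Sp$. No large cardinals are used in this section.

Fix a regular uncountable cardinal $\kappa$. In forcing, $q\le p$ means
that $q$ is stronger, and $\lessdot$ denotes a complete subforcing.
Filters on $\omega$ are proper and contain the cofinite sets. A set is
\emph{$F$-positive} if its complement is not in $F$. We write
$B\subseteq_F A$ if $B\setminus A$ is not $F$-positive, and say that $B$
\emph{decides $A$ modulo $F$} if $B\subseteq_F A$ or
$B\subseteq_F\omega\setminus A$.

\begin{definition}
For a filter $F$ on $\omega$, Laver forcing $\bbL(F)$ consists of the
trees $T\subseteq{}^{<\omega}\omega$ having a node $s$, the \emph{stem},
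such that all nodes of $T$ are comparable with $s$, and
$\{n:t^\frown n\in T\}\in F$ whenever $s\subseteq t\in T$. The order is
inclusion.
\end{definition}

Two conditions are compatible iff each contains the stem of the other,
and then their intersection is a condition. The forcing is
$\sigma$-centered. The range of its generic branch is almost included in
every member of $F$.

\begin{claim}\label{laver}
Let $N\subseteq N'$ be transitive models of {\rm ZFC}, with filters $F$
and $F'$ on $\omega$ respectively, such that $F'\cap N=F$.

\noindent
1) Let $Y\in N$ be a set of nodes extending $s$. If $Y$ meets every tree
in $\bbL(F)^N$ with stem $s$, then it meets every tree in $\bbL(F')^{N'}$
with stem $s$.

\noindent
2) Every dense subset of $\bbL(F)^N$ lying in $N$ is predense in
$\bbL(F')^{N'}$.
\end{claim}

\begin{proof}
1) In $N$, give rank $0$ to the members of $Y$. Recursively, give rank
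$\alpha>0$ to a node $t$ not yet ranked if
$\{n:t^\frown n\text{ has rank}<\alpha\}$ is $F$-positive. A node which
never gets a rank has $F$-almost all of its immediate successors
unranked. So $s$ has a rank, as otherwise we could build a condition with
stem $s$ avoiding $Y$. Given $T'\in\bbL(F')^{N'}$ with stem $s$, take
$t\in T'$ extending $s$ of least rank. The $F$-positive sets of $N$ are
$F'$-positive, so this rank is $0$.

2) Given $T'$ with stem $s$, apply (1) to the set of those stems of
members of the dense set which extend $s$.
\end{proof}

For a point $z$ of a linear order $X$, the \emph{cofinality of $z$} is
the cofinality of $\{x\in X:x<z\}$.

\begin{definition}\label{first}
Let $X$ be a linear order. Let $\bbP_0$ be the forcing of finite partial
functions from $X\times\omega$ to $2$, with generic filter $G_0$ and
Cohen reals $c_x\subseteq\omega$ for $x\in X$. Let $\dot U$ be a name for
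a non-principal ultrafilter on $\omega$ containing every $c_x$.

For an initial segment $I\in V$ of $X$, let $G_0^I$ be the generic filter
obtained by complementing $c_x$ for all $x\notin I$. Then
$U_I=\dot U[G_0^I]$ is an ultrafilter in $V[G^I_0]=V[G_0]$, and
\[
c_x\in U_I\iff x\in I.
\]
Let $F_0$ be the intersection of all the $U_I$. For $x<z$ put
$d_{x,z}=c_x\setminus c_z$.
\end{definition}

\begin{claim}\label{cohen}
Let $A\in V[G_0]$ be a real.

\noindent
1) For each $I$ there is a countable $Z\subseteq X$ in $V$ such that
$U_J$ and $U_I$ agree on $A$ whenever $J\cap Z=I\cap Z$.

\noindent
2) If $x<y<z$, then $d_{y,z}\subseteq_{F_0}d_{x,z}$ but not conversely.

\noindent
3) If $z$ has uncountable cofinality, then $d_{x,z}$ decides $A$ modulo
$F_0$ for some $x<z$.
\end{claim}

\begin{proof}
1) Write $A=\dot A[G_0^I]$ with $\dot A$ a nice name, and take
$p\in G^I_0$ deciding ``$\dot A\in\dot U$''. Let $Z$ consist of the
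coordinates used by $\dot A$ and $p$.

2) Note that $d_{x,z}\in U_J$ iff $x\in J$ and $z\notin J$.

3) Take $Z$ as in (1) for $I=\{x:x<z\}$, and take $x<z$ above $I\cap Z$.
Every $U_J$ containing $d_{x,z}$ agrees with $U_I$ on $A$.
\end{proof}

We want to carry \ref{cohen}(3) through an iteration. For this we
approximate each new real by fewer than $\kappa$ earlier reals, and take
a limit along an ultrafilter.

\begin{definition}\label{system}
A \emph{system} $\bx$ consists of $X$ and $\dot U$ as in \ref{first}, a
finite support iteration $\langle\bbP_i:i\le\kappa\rangle$ beginning with
$\bbP_0$, and names for the objects in $(b)$ and $(c)$ below. We write
$\bbB_i$ for the Boolean completion of $\bbP_i$ in $V$, $G_i$ for the
generic filter on either, and $V_i=V[G_i]$.
\begin{enumerate}
\item[$(a)$] $\bbP_{k+1}=\bbP_k*\bbL(\dot F_k)$, where $F_0$ is as in
\ref{first} and the other $F_k$ are given by $(d)$. The generic branch
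added at this step is $\ell_k$, and $L_k$ is its range. For
$s\in{}^{<\omega}\omega$ put, in $V_k$,
\[
C_{k,s}=\{p\in\bbP_{k+1}:p\rest k\in G_k\text{ and }
p(k)[G_k]\text{ has stem }s\}.
\]
Here $p\rest k\in\bbP_k$, and $p(k)$ is the name for the tree.

\item[$(b)$] For $k<i<\kappa$ and $s\in{}^{<\omega}\omega$,
$H_{i,k,s}\in V_k$ is an ultrafilter on the Boolean algebra $\bbB_i$
including $C_{k,s}$. It need not be generic.

\item[$(c)$] For $0<i<\kappa$, $D_i$ is, in $V_i$, an ultrafilter on
$i\times\omega$ containing all non-empty final segments of the
lexicographic order.

\item[$(d)$] Let $0<i<\kappa$. For a $\bbP_i$-name $\dot A$ of a real and
$(k,m)\in i\times\omega$ put
\[
\dot A^{k,m}=\{n:\|n\in\dot A\|\in H_{i,k,(\ell_k\rest m)^\frown n}\},
\]
where $\|\cdot\|$ is the Boolean value in $\bbB_i$. This real belongs to
$V_k$, since only a finite part of $\ell_k$ is used. In $V_i$ define
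\[
\dot A[G_i]\in F_i\iff\{(k,m):\dot A^{k,m}\in F_k\}\in D_i.
\]
\end{enumerate}
The \emph{ultrafilters of stage $i$} are $U=\dot U[G_0]$ if $i=0$, and
$D_i$ and the $H_{i,k,s}$ if $i>0$.
\end{definition}

Each $\bbP_i$ is c.c.c. The set $C_{k,s}$ is downward directed, so
ultrafilters as in $(b)$ exist. They include $G_k$, since each member of
$G_k$ has an extension in $C_{k,s}$. The next claim shows that the
recursion continues whatever ultrafilters are chosen. In particular there
is a system over every linear order.

\begin{claim}\label{filters}
For each $i<\kappa$, $F_i$ is a well defined filter in $V_i$, and:
\begin{enumerate}
\item[$(a)$] $F_i\cap V_k=F_k$ and $L_k\in F_i$ for $k<i$;
\item[$(b)$] if $z\in X$ has cofinality $\ge\kappa$, then each real of
$V_i$ is decided modulo $F_i$ by $d_{x,z}$ for some $x<z$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $i$. For $i=0$ see \ref{cohen}, so let $i>0$. First,
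\begin{enumerate}
\item[$(*)$] if $b\in G_i$, then
$\{n:b\in H_{i,k,(\ell_k\rest m)^\frown n}\}\in F_k$ for all large enough
$(k,m)\in i\times\omega$.
\end{enumerate}
Indeed, take $p\in\bbP_i\cap G_i$ below $b$. If $i$ is a limit, then
$p\in G_k$ for large $k$, and the set in $(*)$ is $\omega$. If $i=k+1$,
let $T=p(k)[G_k]$. For large $m$ the node $s=\ell_k\rest m$ lies in $T$
and extends its stem. For $F_k$-almost all $n$ we have $s^\frown n\in T$,
and then $p$ has an extension in $C_{k,s^\frown n}$. This proves $(*)$.

If $\dot A[G_i]=\dot B[G_i]$, then $(*)$ for $b=\|\dot A=\dot B\|$ shows
that $\dot A^{k,m}$ and $\dot B^{k,m}$ are equal modulo $F_k$ for all
large $(k,m)$. So $F_i$ is well defined. Each map
$\dot A\mapsto\dot A^{k,m}$ commutes with intersections and complements,
so $F_i$ is closed under intersections and supersets.

If $\dot A$ is a $\bbP_l$-name and $l\le k<i$, then
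$\dot A^{k,m}=\dot A[G_l]$, because $G_k\subseteq H_{i,k,s}$ for all $s$.
By the induction hypothesis, $F_i\cap V_l=F_l$. In particular $F_i$ is
proper and contains the cofinite sets. If $i=k+1$, then
$\dot L_k^{k,m}=\omega$ for all $m$, because the full tree with stem
$s^\frown n$ forces $n\in\dot L_k$. So $L_k\in F_{k+1}$, and $(a)$
follows.

For $(b)$, each $\dot A^{k,m}$ is decided modulo $F_k$ by some $d_{x,z}$.
There are fewer than $\kappa$ pairs $(k,m)$, so by \ref{cohen}(2) one $x$
serves for all of them. The decision is the same for $D_i$-almost all
pairs. As $d_{x,z}\in V_0$ equals each of its own approximations, it
decides $\dot A[G_i]$ modulo $F_i$.
\end{proof}

\begin{claim}\label{characters}
Given a system, let $W$ be $V_\kappa$, or an extension of $V_\kappa$ with
the same reals in which $\kappa$ is still regular. Then in $W$:

\noindent
1) $\Sp$ has no member below $\kappa$.

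\noindent
2) If some $z\in X$ has cofinality $\theta\ge\kappa$, then
$\theta\in\Sp$.
\end{claim}

\begin{proof}
By the c.c.c., every real belongs to $V_i$ for some $i<\kappa$.

1) Any fewer than $\kappa$ infinite reals lie in one $V_i$. The finite
support iteration adds a Cohen real over $V_i$ by stage $i+\omega$, and
this real splits them all.

2) Let $F=\bigcup_{i<\kappa}F_i$. By \ref{cohen}(2) and \ref{filters},
\[
U^z=\{A:d_{x,z}\subseteq_F A\text{ for some }x<z\}
\]
is a non-principal ultrafilter. Each $L_i$ is in $F$, and each member of
$F$ almost includes some $L_i$. So the sets $(L_i\cap d_{x,z})\setminus n$,
for $i<\kappa$, $n<\omega$ and $x$ in a cofinal set of size $\theta$
below $z$, form a base. Hence $\chi(U^z)\le\theta$.

Given fewer than $\theta$ members of $U^z$, a single $d_{x,z}$ is
included in all of them modulo $F$. Take $y$ with $x<y<z$. By
\ref{cohen}(2) and $F\cap V_0=F_0$, none of the given sets is included in
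$d_{y,z}\in U^z$. So they do not form a base.
\end{proof}

\section{Consistency of prescribed gaps}

We order the systems by inclusion of their ultrafilters, and show that
chains have upper bounds and that each system lies below its ultrapowers.
A chain of length $\lambda$ then gives the theorem.

For a countably complete ultrafilter $E$, let $j_E:V\to M_E$ be the
ultrapower embedding, with $M_E$ transitive. An embedding $j$ is
\emph{continuous at $\theta$} if $j(\theta)=\sup j[\theta]$.

\begin{hypothesis}\label{hyp}
$\kappa$ is regular, $\aleph_0<\kappa<\lambda=\lambda^{\aleph_0}$, and
$\cE$ is a set of at most $\lambda$ many $\kappa^+$-complete ultrafilters
such that $|j_E(\lambda)|=\lambda$ for each $E\in\cE$.
\end{hypothesis}

\begin{definition}
For systems $\bx,\by$ let $\bx\le\by$ mean that $X^\bx$ is a suborder of
$X^\by$ and, for every $i<\kappa$,
\begin{enumerate}
\item[$\boxplus_i$] each ultrafilter of stage $i$ of $\bx$ is forced to
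be included in the corresponding ultrafilter of $\by$.
\end{enumerate}
\end{definition}

This is read by induction on $i$, conditions and names of $\bx$ being
regarded as conditions and names of $\by$. The next claim justifies doing
so. It applies equally when $\by$ has been constructed only up to the
stage in question.

\begin{claim}\label{order}
Let $X^\bx$ be a suborder of $X^\by$, let $i\le\kappa$, and assume
$\boxplus_k$ for all $k<i$. Then $\bbP^\bx_i\lessdot\bbP^\by_i$. If
$i<\kappa$ and $\boxplus_i$ holds too, then $F^\by_i\cap V^\bx_i=F^\bx_i$
is forced.
\end{claim}

\begin{proof}
We use induction on $i$. The first assertion is clear for $i=0$. For
$i=k+1$, Claim \ref{laver}(2) and the criterion for compatibility of
trees show that a generic filter on $\bbP^\by_i$ restricts to a generic
filter on $\bbP^\bx_i$, as required. For limit $i$, incompatibility is
preserved since supports are finite. Moreover any $p\in\bbP_i^\by$ lies
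in some $\bbP^\by_k$ with $k<i$, and a reduction of $p$ to $\bbP_k^\bx$
is also a reduction to $\bbP^\bx_i$.

For the second assertion, let first $i=0$. By $\boxplus_0$ we have
$U^\by_I\cap V^\bx_0=U^\bx_{I\cap X^\bx}$, and every initial segment of
$X^\bx$ has the form $I\cap X^\bx$. So $F^\by_0\cap V^\bx_0=F^\bx_0$. Now
let $i>0$ and let $\dot A$ be a $\bbP^\bx_i$-name. Since
$H^\by_{i,k,s}\cap\bbB^\bx_i=H^\bx_{i,k,s}$, the two systems compute the
same reals $\dot A^{k,m}$. By induction they compute the same set
$\{(k,m):\dot A^{k,m}\in F_k\}$. This set is in $D^\bx_i$ iff it is in
$D^\by_i$.
\end{proof}

\begin{claim}\label{limit}
Let $\delta$ be a limit ordinal. Every increasing sequence
$\langle\bx_\xi:\xi<\delta\rangle$ of systems has an upper bound whose
linear order is $X=\bigcup_\xi X^\xi$. If $\cf(\delta)>\aleph_0$, this
bound satisfies $\bbB_i=\bigcup_\xi\bbB^\xi_i$ for all $i\le\kappa$.
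(A superscript $\xi$ refers to $\bx_\xi$.)
\end{claim}

\begin{proof}
We choose the ultrafilters of stage $i$ by recursion. On reaching stage
$i$ we have $\bbP_i^\xi\lessdot\bbP_i$ for all $\xi$, by \ref{order}. For
$U$ or $D_i$ take any ultrafilter including $\bigcup_\xi U^\xi$ or
$\bigcup_\xi D_i^\xi$, respectively.

For $H_{i,k,s}$ we need, in $V_k$, an ultrafilter including both
$\bigcup_\xi H^\xi_{i,k,s}$ and $C_{k,s}$. Both sets are downward
directed. So it suffices to show that any $b\in H^\xi_{i,k,s}$ is
compatible with any $q\in C_{k,s}$. In $V^\xi_k$ let $Y$ be the set of
all $t\supseteq s$ such that
\[
t\text{ is the stem of }p(k)[G^\xi_k]\text{ for some }p\in\bbP^\xi_i
\text{ with }p\le b\text{ and }p\rest k\in G^\xi_k.
\]

We check that $Y$ meets each $T\in\bbL(F^\xi_k)$ with stem $s$. Take
$r\in C^\xi_{k,s}$ with $r(k)[G^\xi_k]=T$. The element $b\wedge r$ lies
in $H^\xi_{i,k,s}$, so it is compatible with every member of $G^\xi_k$.
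By genericity there is $p\in\bbP_i^\xi$ extending $r$ with $p\le b$ and
$p\rest k\in G^\xi_k$. The stem of $p(k)[G^\xi_k]$ is in $Y\cap T$.

By \ref{laver}(1), $Y$ meets $q(k)[G_k]$. Let $p$ witness that a node of
this tree is in $Y$. Then the trees $p(k)[G_k]$ and $q(k)[G_k]$ are
compatible, and $p\rest k,q\rest k\in G_k$. As $q\in\bbP_{k+1}$, it
follows that $q$ is compatible with $p$, hence with $b$. This completes
the construction.

Suppose $\cf(\delta)>\aleph_0$. By the c.c.c.\ it suffices to show,
inductively, that $\bigcup_\xi\bbB^\xi_i$ is dense in $\bbB_i$. This is
clear for $i=0$ and for limit $i$. A condition $(p,\dot T)\in\bbP_{k+1}$
is determined by countably many elements of $\bbB_k$. These lie in one
$\bbB^\xi_k$, and since $F_k\cap V^\xi_k=F^\xi_k$, the condition belongs
to $\bbB^\xi_{k+1}$.
\end{proof}

\begin{claim}\label{power}
Let $\bx$ be a system, $E\in\cE$, $j=j_E$ and $M=M_E$. Then $\by=j(\bx)$
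is a system in $V$. Identifying $X^\bx$ with its image under $j$, we have
$\bx\le\by$, and $j$ lifts to an elementary embedding
$V[G^\bx_\kappa]\to M[G^\by_\kappa]$.
\end{claim}

\begin{proof}
The critical point of $j$ is above $\kappa$, and $M$ is closed under
$\kappa$-sequences. In $M$, $\by$ is a system of length $\kappa$. By the
closure of $M$, each $j(\bbP_i)$ is c.c.c.\ in $V$ with completion
$j(\bbB_i)$, and the models $M[G_i^\by]$ and $V[G^\by_i]$ have the same
subsets of $\omega$, of ${}^{<\omega}\omega$ and of $i\times\omega$.

So all of Definition \ref{system} is absolute, except perhaps the
definition of $F_0$, since $V$ may have more initial segments of $j(X)$
than $M$. But suppose $A\notin U_I$ with $I\in V$. Take $Z$ as in
\ref{cohen}(1), and let $J$ be the downward closure of $I\cap Z$. Then
$J\in M$ and $A\notin U_J$. So $F_0$ is absolute too.

A maximal antichain $\mathcal A$ of $\bbP^\bx_i$ is countable, so
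$j[\mathcal A]=j(\mathcal A)$ is a maximal antichain of $\bbP^\by_i$.
Thus $j$ embeds $\bbP^\bx_i$ completely into $\bbP^\by_i$, and lifts to
the generic extensions. The lifted embeddings fix reals, Laver trees and
subsets of $i\times\omega$. In particular $j$ agrees with the natural
identification of conditions. They send each ultrafilter of $\bx$ to the
corresponding ultrafilter of $\by$, so $\boxplus_i$ follows by
elementarity.
\end{proof}

\begin{claim}\label{chain}
There is an increasing sequence $\langle\bx_\xi:\xi\le\lambda\rangle$ of
systems such that, with $\bbB=\bbB^\lambda_\kappa$:
\begin{enumerate}
\item[$(a)$] $\bbB$ is c.c.c., has cardinality $\lambda$ and forces
$2^{\aleph_0}=\lambda$;
\item[$(b)$] if $\theta\le\lambda$ is regular and $j_E$ is continuous at
$\theta$ for all $E\in\cE$, then $X^\lambda$ has a point of cofinality
$\theta$;
\item[$(c)$] if $E\in\cE$ and $S\subseteq\bbB$ has cardinality
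$<\cf(\lambda)$, then for some $\xi<\lambda$ we have
$S\subseteq\bbB_\kappa^\xi$ and $\bx_{\xi+1}=j_E(\bx_\xi)$.
\end{enumerate}
\end{claim}

\begin{proof}
Start with any system over $X^0=\lambda+1$. Use \ref{limit} at limit
stages and \ref{power} at successor stages, using each $E\in\cE$
cofinally often. (If $\cE=\emptyset$, let the sequence be constant.)

By \ref{hyp}, $|X^\xi|=\lambda$ for all $\xi$. As
$\lambda^{\aleph_0}=\lambda$, induction on $i$ gives
$|\bbB^\lambda_i|=\lambda$, and $(a)$ follows. For $(b)$, the ordinals
below $\theta$ stay cofinal below the point $\theta$ in every $X^\xi$.
This is clear at limit stages, and follows from elementarity and
continuity at successor stages. Clause $(c)$ holds by the last part of
\ref{limit}, since $\cf(\lambda)>\aleph_0$.
\end{proof}

Characters are omitted by means of the following.

\begin{observation}\label{split}
Suppose that, in a transitive model $W$ of ZFC, the sequence
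$\bar B=\langle B_\alpha:\alpha<\sigma\rangle$ lists a base of an
ultrafilter on $\omega$ of character $\sigma$. Let $j:N\to N'$ be an
elementary embedding of transitive models of ZFC with $\bar B\in N$. If
$j$ is not continuous at $\sigma$, then some real of $N'$ is not in $W$.
\end{observation}

\begin{proof}
Any two terms of $\bar B$ meet, and for each $\alpha<\sigma$ some term
includes no $B_\beta$ with $\beta<\alpha$. These statements are absolute,
so they hold of $j(\bar B)$ in $N'$. Use them with
$\alpha=\sup j[\sigma]<j(\sigma)$. Since $j(\bar B)_{j(\beta)}=B_\beta$,
we get a term of $j(\bar B)$ which splits every $B_\beta$. It cannot
belong to $W$.
\end{proof}

Recall that if $E$ is a uniform $\mu$-complete ultrafilter on a regular
cardinal $\sigma\ge\mu>\aleph_0$, then
\begin{enumerate}
\item[$\odot$] $j_E$ is not continuous at $\sigma$, but is continuous at
every regular $\theta\notin[\mu,\sigma]$.
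\end{enumerate}
Indeed, the identity function witnesses the first statement. If
$\theta<\mu$ then $\theta$ is below the critical point, and if
$\theta>\sigma$ then every function from $\sigma$ to $\theta$ is bounded.

\begin{conclusion}\label{main}
Let $\kappa$ be regular and
$\aleph_0<\kappa<\lambda=\lambda^{\aleph_0}$. Let $\Theta_2$ be a set of
measurable cardinals above $\kappa$. Assume that each $\mu\in\Theta_2$ is
below $\cf(\lambda)$ and carries a normal ultrafilter $E_\mu$ with
$|\lambda^\mu/E_\mu|=\lambda$.

Then some c.c.c.\ forcing of cardinality $\lambda$ forces that
$2^{\aleph_0}=\lambda$ and that, for regular $\theta$,
\[
\theta\in\Sp\iff\kappa\le\theta\le\lambda\text{ and }
\theta\notin\Theta_2.
\]
In particular $\Theta_2\cap\Sp=\emptyset$, and $\Theta_1\subseteq\Sp$ for
every set $\Theta_1$ of regular cardinals in $[\kappa,\lambda]$ disjoint
from $\Theta_2$.
\end{conclusion}

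\begin{proof}
Apply \ref{chain} to $\cE=\{E_\mu:\mu\in\Theta_2\}$. Let $G$ be generic
for $\bbB$ and put $G^\xi=G\cap\bbB^\xi_\kappa$. By \ref{characters},
\ref{chain} and $\odot$, in $V[G]$ the set $\Sp$ is included in
$[\kappa,\lambda]$ and contains every regular cardinal of this interval
outside $\Theta_2$.

Suppose that $\mu\in\Theta_2$ and that
$\bar B=\langle B_\alpha:\alpha<\mu\rangle$ lists a base of an
ultrafilter of character $\mu$. A name for $\bar B$ is given by $\mu$
Boolean values. So by \ref{chain}$(c)$, $\bar B\in V[G^\xi]$ for some
$\xi$ with $\bx_{\xi+1}=j_{E_\mu}(\bx_\xi)$. By \ref{power}, $j_{E_\mu}$
lifts to $V[G^\xi]\to M_{E_\mu}[G^{\xi+1}]$. The last model is included
in $V[G]$, contradicting \ref{split}.
\end{proof}

\section{Collapsing to the $\aleph_n$'s}

The gaps obtained in \ref{main} are at weakly inaccessible cardinals. The
same forcing, multiplied by Levy collapses, moves them below
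$\aleph_\omega$ and gives \cite[3.1]{Sh915}.

\begin{conclusion}\label{alephs}
Let $u\subseteq[1,\omega)$. Assume one of the following:
\begin{enumerate}
\item[$(1)$] there are infinitely many measurable cardinals, and
$u\cap\{n,n+1\}\ne\emptyset$ for every $n\ge1$;
\item[$(2)$] there are infinitely many strongly compact cardinals.
\end{enumerate}
Then $\Sp\cap\aleph_\omega=\{\aleph_n:n\in u\}$ in some forcing
extension.
\end{conclusion}

We use Easton's lemma (see \cite{Cu}). Here $\nu$-closed means that
descending sequences of length $<\nu$ have lower bounds.

\begin{fact}\label{easton}
Let $\nu$ be regular and uncountable, let $\bbR$ be $\nu$-c.c.\ and let
$\bbQ$ be $\nu$-closed. Then $\bbR$ is $\nu$-c.c.\ in $V^{\bbQ}$, and
every sequence of ordinals of length $<\nu$ in $V^{\bbR\times\bbQ}$
belongs to $V^{\bbR}$.
\end{fact}

\begin{proof}[Proof of \ref{alephs}]
If $u=\emptyset$, add $\aleph_{\omega+1}$ Cohen reals. Otherwise let
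$m=\min(u)$ and $\kappa=\theta_m=\aleph_m$, and put
$v=\{k\in u:k+1\notin u\}$. For $k\ge m$ let $\theta_{k+1}=\theta_k^+$ if
$k\notin v$. If $k\in v$, let $\theta_{k+1}>\theta_k$ be measurable in
case (1) and strongly compact in case (2).

For $n>m$ outside $u$, put $\mu_n=\theta_{k+1}$, where $k$ is the largest
member of $u$ below $n$. Choose a uniform $\mu_n$-complete ultrafilter
$E_n$ on $\theta_n$. It exists in case (1) because $\mu_n=\theta_n$, and
in case (2) by strong compactness. By $\odot$, $j_{E_n}$ is continuous at
$\theta_l$ for every $l\in u$.

Let $\cE$ be the set of these $E_n$, and let $\lambda=(2^\rho)^+$, where
$\rho=\sup_n\theta_n$. Then \ref{hyp} holds. Take $\bbB$ from
\ref{chain}, and let
\[
\bbQ=\prod_{k\in v}\Levy(\theta_k,{<}\theta_{k+1})
\]
with full support. Let $G\times K$ be generic for $\bbB\times\bbQ$, and
let $W=V[G][K]$.

For $n\ge m$ write $\bbQ=\bbQ_{<n}\times\bbQ_{\ge n}$, dividing the
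factors according to $k$. The second part is $\theta_n$-closed. The first
is countably closed and $\theta_n$-c.c.; it is even $\mu_n$-c.c.\ if
$n\notin u$. By \ref{easton}, $\bbB\times\bbQ_{<n}$ is $\theta_n$-c.c.,
and so $\theta_n$ stays regular in $W$. Likewise, $W$ has the same reals
as $V[G]$ and the same cardinals up to $\kappa$. All cardinals strictly
between $\theta_n$ and $\theta_{n+1}$ are collapsed. Hence
$\theta_n=\aleph_n^W$ for $n\ge m$. By \ref{characters} and
\ref{chain}$(b)$, in $W$ we have $\aleph_n\notin\Sp$ for $n<m$ and
$\aleph_n\in\Sp$ for $n\in u$.

It remains to treat $n>m$ outside $u$. Suppose that in $W$ the sequence
$\bar B=\langle B_\alpha:\alpha<\theta_n\rangle$ lists a base of an
ultrafilter of character $\theta_n$. Write $j=j_{E_n}$ and $M=M_{E_n}$.
As $n\notin v$, the forcing $\bbQ_{\ge n}$ is $\theta_{n+1}$-closed, so
$\bar B\in V[G][K_{<n}]$ by \ref{easton}. A nice name for $\bar B$ uses
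at most $\theta_n$ conditions. So by \ref{chain}$(c)$ there is $\xi$ with
$\bx_{\xi+1}=j(\bx_\xi)$ and $\bar B\in V[G^\xi][K_{<n}]$, where
$G^\xi=G\cap\bbB^\xi_\kappa$.

Antichains of $\bbQ_{<n}$ have cardinality below the critical point of
$j$, so $j$ embeds $\bbQ_{<n}$ completely into $j(\bbQ_{<n})$. Forcing
over $W$ with the quotient, we obtain a filter $K^*\supseteq j[K_{<n}]$
which is $j(\bbQ_{<n})$-generic over $V[G]$. Together with \ref{power},
this lifts $j$ to
\[
V[G^\xi][K_{<n}]\longrightarrow M[G^{\xi+1}][K^*].
\]
The forcing $j(\bbQ_{<n})$ is countably closed in $M$, hence in $V$. By
\ref{easton}, every real of $V[G][K^*]$ lies in $V[G]$. So every real of
$M[G^{\xi+1}][K^*]$ lies in $W$. Since $j$ is not continuous at
$\theta_n$, this contradicts \ref{split}.
\end{proof}

\end{document}
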